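# Holomorphic approximation of diffeomorphisms: all closed manifolds after stabilization, and the flux obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Huang, Kutzschebauch and Wold proved that diffeomorphisms of $\mathbb R^n$, $n\ge2$, are Whitney limits of automorphisms of $\mathbb C^n$. We prove the corresponding theorem, for diffeomorphisms isotopic to the identity, on $N\times\mathbb R^k$ and $N\times S^k$, where $N$ is an arbitrary closed manifold and $k$ is large. We also prove it on $S^n$ for $n\ge 8$. The complexifications are smooth affine varieties. For volume-preserving and symplectic isotopies we show, under the relevant density property, that a flux condition is necessary and sufficient for approximation.

## 1. Introduction

### Terminology

Let $X$ be a connected Stein manifold of dimension $n\ge2$ with an antiholomorphic involution $\sigma$. Let $M$ be a nonempty union of components of the *real locus* $\operatorname{Fix}\sigma$.

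A holomorphic function or tensor is *real* if it is fixed by the antilinear involution induced by $\sigma$. Every holomorphic tensor is uniquely $a+ib$ with $a,b$ real, and we call $a$ its *symmetrization*. An automorphism is *real* if it commutes with $\sigma$. A holomorphic vector field is *complete* if its flow exists for all complex times.

Following [DHKW], a Lie algebra of holomorphic vector fields has the *$\sigma$-density property* if its real complete elements generate a dense complex Lie subalgebra. We say that $X$ has this property if the algebra of all holomorphic fields does.

An *isotopy* of $M$ is a family of diffeomorphisms $\varphi_t$, $t\in[0,1]$, with $\varphi_0=\mathrm{id}$ and $\dot\varphi_t=v_t\circ\varphi_t$. Its *generator* $v_t$ is required to be a continuous path of smooth vector fields.

Fix a proper embedding $X\subset\mathbb C^q$ by real holomorphic functions, and a Riemannian metric on $M$. We call $\varphi$ *approximable* if, for every continuous $\epsilon:M\to(0,\infty)$ and every locally bounded $\kappa:M\to\mathbb N$, there is a continuous path $\Phi_t$ of real automorphisms of $X$ with $\Phi_0=\mathrm{id}$ and
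$$
\|\Phi_t-\varphi_t\|_x:=\sum_{i\le\kappa(x)}|\nabla^i(\Phi_t-\varphi_t)(x)|<\epsilon(x)\qquad(x\in M,\ t\in[0,1]).
$$
Taking $\kappa$ constant and $t=1$ gives approximation of $\varphi_1$ in the Whitney $C^\kappa$ topology.

### Previously known results

After work of Kutzschebauch–Wold [KW], Deng–Wold [DW] and Berger–Turaev [BT], the following Whitney approximation theorems, each for a fixed finite order, were proved in [DHKW].

1. If $X$ has the $\sigma$-density property, every diffeomorphism of $M$ isotopic to the identity is a limit of real automorphisms (Theorem 3.3). The examples given are $\mathbb R^n$ and the split real forms of most linear algebraic groups (Theorems 1.1 and 4.6). All are noncompact Lie groups.
2. The volume-preserving analogue holds if $H^{n-1}(M)=0$ and a suitable exhaustion of $M$ has no critical points outside a compact set (Theorem 3.7). These two hypotheses are omitted in the introduction of [DHKW], but are assumed in the theorem proved there.
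3. The Hamiltonian analogue holds (Theorem 3.9).

Huang–Kutzschebauch [HK] treat Hamiltonian diffeomorphisms of $T^*M$ when real complete fields span $TX$. Their examples of $M$ are homogeneous spaces and Danielewski surfaces.

Kollár–Mangolte [KM] approximate diffeomorphisms of compact rational surfaces by birational maps, which may have complex points of indeterminacy. I know of no earlier closed manifold on which all diffeomorphisms isotopic to the identity are limits of automorphisms of a fixed complexification.

### New results

**Theorem A.** *Let $N$ be any closed smooth manifold of positive dimension. There is $k_0$ such that each of the manifolds*
$$
M=N\times\mathbb R^k\ \ (k\ge k_0),\qquad M=N\times S^k\ \ (k\ge k_0),\qquad M=S^n\ \ (n\ge8)
$$
*is diffeomorphic to the whole real locus of a smooth connected affine variety $X$, defined over $\mathbb R$, with the $\sigma$-density property. Every isotopy of $M$ is approximable by real automorphisms of $X$.*

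In particular, every finitely presented group is the fundamental group of a closed manifold for which the approximation theorem holds. The $\sigma$-density property implies that real complete fields span $TX$, so the theorem of [HK] also applies to $T^*M$ for all these $M$.

The second theorem sharpens the general results of [DHKW]. In (b) and (c), $\omega$ is a real holomorphic volume form or symplectic form on $X$, and $p=\deg\omega-1$.

**Theorem B.**

(a) *If $X$ has the $\sigma$-density property, every isotopy of $M$ is approximable.*

(b) *Suppose the algebra of $\omega$-preserving holomorphic fields has the $\sigma$-density property. An $\omega$-preserving isotopy of $M$ with generator $v_t$ is approximable by $\omega$-preserving automorphisms if and only if*
$$
[i_{v_t}\omega]\in\operatorname{im}\big(H^p(X;\mathbb R)\to H^p(M;\mathbb R)\big)\quad\text{for all }t.\tag{F}
$$

(c) *Suppose the algebra of holomorphic fields $V$ with $i_V\omega$ exact has the $\sigma$-density property. Then every isotopy with $i_{v_t}\omega$ exact for all $t$ is approximable by $\omega$-preserving automorphisms.*

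Part (b) replaces both topological hypotheses of [DHKW, Theorem 3.7] by a necessary and sufficient condition. It also covers non-Hamiltonian symplectic isotopies. In all three parts the whole isotopy is approximated, and the order of approximation may be unbounded at infinity.

The number $k_0$ in Theorem A depends on an algebraic model of $N$. I do not settle the unstabilized case, or the spheres $S^2,\dots,S^7$.

Standard Stein theory (Cartan's theorems, the Oka–Weil theorem for sections, and the holomorphic de Rham theorem) is used freely; see [Fo].

## 2. A density criterion that allows compact real loci

The main difficulty in the compact case is to obtain fields that preserve no common volume form. We obtain them from a nonzero Chern class. Write $u^2=u_1^2+\dots+u_r^2$, and similarly for other complex vectors.

**Theorem 2.1.** *Let $Y$ be a connected Stein manifold with an antiholomorphic involution, and let $f\in\mathcal O(Y)$ be real, with $df\neq0$ on $f^{-1}(0)$. Assume:*

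1. *there are finitely many real complete fields $\xi_i$ that span $TY$ everywhere and satisfy $\xi_i^3f=0$;*
2. *$c_1(Y)\ne0$ in $H^2(Y;\mathbb C)$.*

*Then for $r\ge4$ the manifold*
$$X=\{(y,u)\in Y\times\mathbb C^r:\ u^2=f(y)\},$$
*with complex conjugation acting on $u$, has the $\sigma$-density property.*

The strategy of finding an $\mathcal O(X)$-module inside the Lie algebra, and the bracket identity (5), come from Kaliman–Kutzschebauch [KK].

*Proof.* The manifold $X$ is smooth and Stein. Its dense open subset $\{u\neq0\}$ submerses onto $Y$ with connected fibres, so $X$ is connected. Let $\mathfrak L$ be the closed complex Lie algebra generated by the real complete fields on $X$.

**Step 1: complete fields.** Put $\partial_a=\partial/\partial u_a$. For a holomorphic field $\xi$ on $Y$, the fields
$$
R_{ab}=u_a\partial_b-u_b\partial_a,\qquad A_{\xi,a}=2u_a\xi+(\xi f)\partial_a
$$
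are tangent to $X$. The map $\xi\mapsto A_{\xi,a}$ is $\mathcal O(Y)$-linear.

The $R_{ab}$ are real and complete. So are the $A_{\xi_i,a}$. Indeed, $F(s)=f(\exp(s\xi_i)y)$ is a polynomial of degree at most two, and the flow is obtained by solving the affine-linear system $\dot s=2u_a$, $\dot u_a=F'(s)$.

If $V$ is real and complete and $Vh=0$, then
$$hV\in\mathfrak L.\tag{1}$$
To see this, write $h=h'+ih''$ with $h',h''$ real holomorphic. Both are first integrals of $V$, so $h'V$ and $h''V$ are real and complete.

**Step 2: a relation with nonzero divergence.** Let $\Sigma$ be the finite family consisting of the $\xi_i$ and the $[\xi_i,\xi_j]$. We claim that there are $g_\zeta\in\mathcal O(Y)$, $\zeta\in\Sigma$, with
$$
\sum_\zeta g_\zeta\,\zeta=0,\qquad \delta:=\sum_\zeta\zeta(g_\zeta)\not\equiv0.\tag{2}
$$

By Cartan's Theorem B there are holomorphic 1-forms $\theta_i$ such that $\eta=\sum\theta_i(\eta)\xi_i$ for every field $\eta$. Define a holomorphic connection on the canonical bundle of $Y$ by
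$$
\nabla_\eta s=\sum_i\theta_i(\eta)L_{\xi_i}s=L_\eta s-\Big(\sum_i\xi_i(\theta_i(\eta))\Big)s .
$$
The second equality uses $L_{g\xi}s=gL_\xi s+(\xi g)s$ for forms of top degree.

Suppose the claim is false. The relations $\sum\theta_i(\zeta)\xi_i-\zeta=0$ then give $\nabla_\zeta=L_\zeta$ for all $\zeta\in\Sigma$. The curvature on the pair $(\xi_i,\xi_j)$ is therefore $[L_{\xi_i},L_{\xi_j}]-L_{[\xi_i,\xi_j]}=0$. So $\nabla$ is flat, contradicting $c_1(Y)\ne0$.

**Step 3: a nonzero module in $\mathfrak L$.** For $a\ne b$, direct computation gives
$$
[A_{\xi,a},A_{\eta,b}]=2u_bA_{[\xi,\eta],a}+2(\xi\eta f)R_{ab}.\tag{3}
$$
By (1) and (3), $u_3A_{\zeta,2}\in\mathfrak L$ for every $\zeta\in\Sigma$.

Let $g$ be a holomorphic function of $(y,u_3,\dots,u_r)$. Since $[R_{12},A_{\zeta,2}]=A_{\zeta,1}$, we have
$$
[gR_{12},u_3A_{\zeta,2}]=u_3\big(gA_{\zeta,1}-2u_2(\zeta g)R_{12}\big)\in\mathfrak L.\tag{4}
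$$
Take $g=hg_\zeta$, with $h=h(y,u_3,\dots,u_r)$ arbitrary, and sum over $\zeta$. By (2), $\sum hg_\zeta A_{\zeta,1}=0$ and $\sum\zeta(hg_\zeta)=h\delta$. Hence
$$u_2HR_{12}\in\mathfrak L,\qquad\text{where } H=h\delta u_3 .$$
Also $HR_{12}\in\mathfrak L$ by (1). For any polynomial $G(u_1,u_2)$ it follows that
$$
[GR_{34},u_2HR_{12}]-[u_2GR_{34},HR_{12}]=Gh\,\delta u_1u_3R_{34}\in\mathfrak L.\tag{5}
$$
The products $Gh$ span a dense subspace of $\mathcal O(X)$. Put $c=\delta u_1u_3$, which is not identically zero on $X$. We have shown that $cR_{34}$ belongs to the closed $\mathcal O(X)$-module
$$\mathfrak M=\{W:\ \mathcal O(X)W\subset\mathfrak L\}.$$

**Step 4: $\mathfrak M$ spans some tangent space.** The identity $g[V,W]=[V,gW]-(Vg)W$ shows that $[\mathfrak L,\mathfrak M]\subset\mathfrak M$. So if $W\in\mathfrak M$ and $V,hV\in\mathfrak L$, then
$$(Wh)V=[W,hV]-h[W,V]\in\mathfrak M.$$
Take $W=cR_{34}$ and $h=u_4$. By (1), $\mathfrak M$ contains all $cu_3A_{\xi_i,1}$, and all $cu_3R_{1b}$ with $b\ne1,4$.

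At a point where $c\neq0$, these $R_{1b}$ together with $R_{34}$ are $r-1$ independent vectors tangent to the fibre of $X\to Y$. The $A_{\xi_i,1}$ project onto a spanning set of the tangent space of $Y$. So $\mathfrak M$ spans the tangent space of $X$ at such a point.

**Step 5: $\mathfrak M$ spans everywhere.** Let $\phi_t$, $t\in\mathbb C$, be the flow of a real complete field $V$. For $W\in\mathfrak L$, the entire curve $t\mapsto\phi_t^*W$ has Taylor coefficients $\operatorname{ad}_V^jW/j!\in\mathfrak L$. Hence the group generated by these flows preserves $\mathfrak L$, and therefore $\mathfrak M$.

The fields $R_{ab}$ and $A_{\xi_i,a}$ span $TX$ where $u\ne0$, so every orbit meeting $\{u\ne0\}$ is open. At a point with $u=0$ we have $f=0$, so some $\xi_if\neq0$. The flow of $A_{\xi_i,1}$ then moves the point into $\{u\neq0\}$. Thus all orbits are open, the group is transitive, and $\mathfrak M$ spans every tangent space.

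Let $K$ be a holomorphically convex compact set. By Theorem B of Cartan, any holomorphic field is, near $K$, a finite sum $\sum h_jW_j$ with $W_j\in\mathfrak M$ and $h_j$ holomorphic. Approximating the $h_j$ by Oka–Weil shows that $\mathfrak M$ is dense. So $\mathfrak L$ contains every holomorphic field. ∎

## 3. Algebraic models: proof of Theorem A

### 3.1. An ambient variety

Call a polynomial vector field $\xi$ on an affine variety $Y\subset\mathbb C^m$ *straight* if its integral curves are $s\mapsto y+s\xi(y)$. A straight field is complete, and $\xi^3$ annihilates every polynomial of degree at most two.

For $d\ge1$ and $q\ge d+2$, let $\mathcal P$ be the variety of idempotent $q\times q$ matrices of rank $d$. It is smooth, connected and affine. It carries the bundles $S=\operatorname{im}P$ and $Q=\ker P$, and
$$T\mathcal P=\operatorname{Hom}(Q,S)\oplus\operatorname{Hom}(S,Q).$$
With $T$ a $q\times q$ matrix and $w\in\mathbb C^q$, define
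$$
Y_{d,q}=\{(P,T,w):P\in\mathcal P,\ PT=TP,\ Pw=w\},\qquad Y'_{d,q}=Y_{d,q}\cap\{T=0\}.
$$
These are the total spaces of $\operatorname{End}S\oplus\operatorname{End}Q\oplus S$ and of $S$. Both are defined over $\mathbb R$. Along the zero section,
$$
TY_{d,q}\cong\operatorname{End}(\mathbb C^q)\oplus S,\tag{6}
$$
compatibly with conjugation.

**Lemma 3.1.** *Both varieties have $c_1\ne0$ in complex cohomology. On each, finitely many real straight fields span every tangent space.*

*Proof.* The two summands of $T\mathcal P$ are dual to each other, and endomorphism bundles have $c_1=0$. So in both cases $c_1$ restricts to $c_1(S)$ on the zero section. The Hermitian projections form a complex Grassmannian in $\mathcal P$, on which $S$ is the tautological bundle. Hence $c_1(S)\neq0$.

For a constant real matrix $C$ and a constant real vector $b$, the field
$$\big(0,\ PCP+(1-P)C(1-P),\ Pb\big)$$
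is straight. These fields span the directions tangent to the fibres over $\mathcal P$. For $Y'_{d,q}$ take $C=0$.

For the remaining directions, fix a real vector $a$ and a real alternating 3-form $\alpha$. Define a covector $\ell$ and an endomorphism $E=E(P)$ by
$$
\ell=\alpha(a,Pa,\cdot),\qquad Ex=\ell\big((1-P)x\big)\,Pa .
$$
Then $E=PE(1-P)$. So $E^2=0$, and $ETE=0$ whenever $T$ commutes with $P$. The natural action of $1+sE\in GL_q$ therefore sends $(P,T,w)$ to
$$
(P,T,w)+s\,(-E,\,[E,T],\,Ew).\tag{7}
$$
Since $\ell(a)=\ell(Pa)=0$, we have $Ea=0$ and $\ell\circ E=0$. Thus $Pa$, $\ell$ and $\ell\circ(1-P)$ are unchanged when $P$ is replaced by $P-sE$. So $E$ is constant along the line (7), and the field $([E,P],[E,T],Ew)$ is straight.

The same holds for $E'(P)=E(P^{\mathsf T})^{\mathsf T}$. It satisfies $E'=(1-P)E'P$ and is constant along the line $P+sE'$.

Now fix a complex point $P$. Since $E$ depends polynomially on $(a,\alpha)$, real and complex parameters give the same complex span of values $E(P)$. Let $0\ne a_1\in S$, and let $\lambda$ be a covector vanishing on $S$. Since $\dim Q\ge2$, there is $0\neq a_2\in Q\cap\ker\lambda$. Choose $\alpha$ with $\alpha(a_2,a_1,\cdot)=\lambda$, and put $a=a_1+a_2$. Then $E=a_1\otimes\lambda$.

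So the values $E(P)$ span $\operatorname{Hom}(Q,S)$. By transposition, the values $E'(P)$ span $\operatorname{Hom}(S,Q)$. All the fields constructed have bounded degree, so finitely many of them suffice. ∎

### 3.2. Embedding $N$ with stably trivial normal bundle

Let $d=\dim N$. By the Nash–Tognoli theorem [BCR, Theorem 14.1.10], every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set. So assume $N\subset\mathbb R^q$ is such a set, with $q\ge d+2$.

The orthogonal projection $P(x)$ onto $T_xN$ is a regular function of $x\in N$. Indeed, it is Zariski locally $1-J^{\mathsf T}(JJ^{\mathsf T})^{-1}J$, where $J$ is the Jacobian of $q-d$ local equations. Identify $N$ with its graph
$$
\{(P(x),0,0,x):x\in N\}\subset Y_1:=Y_{d,q}\times\mathbb C^q\subset\mathbb C^m .
$$
This is a compact nonsingular algebraic subset of $\mathbb R^m$. By (6), $TY_1(\mathbb R)|_N$ is the sum of $TN$ and a trivial bundle. Hence the normal bundle of $N$ in $Y_1(\mathbb R)$ is stably trivial.

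Let $p_1,\dots,p_l$ generate the ideal of $N$ in $\mathbb R[z_1,\dots,z_m]$. At each point of $N$, the common kernel of their differentials is the tangent space of $N$.

A continuous semialgebraic function on a closed semialgebraic set has polynomial growth [BCR, Proposition 2.6.2]. Apply this to $1/\sum p_j^2$ outside an open ball containing $N$. It follows that, for large $\mu$, the polynomial
$$p_0=(1+z^2)^\mu\sum_{j\ge1}p_j^2$$
is proper on $\mathbb R^m$. It also vanishes on $N$.

### 3.3. Making the equation quadratic along each field

Choose $e\ge\max_{j\ge0}\deg p_j$, and introduce new variables $z^{(1)},\dots,z^{(e)}\in\mathbb C^m$. In each monomial of $p_j$, assign the factors to distinct blocks $z^{(i)}$. This gives a polynomial $\tilde p_j(z^{(1)},\dots,z^{(e)})$ that is affine in each block and satisfies $\tilde p_j(z,\dots,z)=p_j(z)$.

On $Y=Y_1\times(\mathbb C^m)^e$, with $z\in Y_1$, put
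$$
\rho=\sum_{i=1}^e(z^{(i)}-z)^2\prod_{i'\ne i}\big(1+(z^{(i')})^2\big)+\sum_{j=0}^l\tilde p_j^{\,2}.
$$
This polynomial has degree at most two in each of the blocks $z,z^{(1)},\dots,z^{(e)}$. The fields of Lemma 3.1, together with the coordinate translations of the affine factors, span $TY$. Each moves only one block, along straight lines. So each satisfies $\xi^3\rho=0$. Also $c_1(Y)\neq0$.

On $Y(\mathbb R)$ we have $\rho\ge0$, and the zero set is the diagonal copy of $N$. Along it, the kernel of the Hessian is given by $dz^{(i)}=dz$ and $dp_j=0$. This kernel is $TN$, so $N$ is a Morse–Bott minimum.

The function $\rho$ is proper on $Y(\mathbb R)$. On a sublevel set, the differences $z^{(i)}-z$ are bounded, so each $1+|z^{(i)}|^2$ is comparable to $1+|z|^2$. The first sum in $\rho$ then gives
$$|z^{(i)}-z|\le C(1+|z|)^{1-e}.$$
Since $\deg\tilde p_0\le e$, the mean value theorem shows that $p_0(z)-\tilde p_0$ is bounded. As $\tilde p_0$ is bounded, so is $p_0(z)$. Hence $z$ and all the $z^{(i)}$ are bounded.

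The normal bundle of $N$ in $Y(\mathbb R)$ is stably trivial and has rank $c>d$, so it is trivial. By properness and the Morse–Bott lemma, there are $\varepsilon_0>0$ and a diffeomorphism
$$
Y(\mathbb R)\cap\{\rho<\varepsilon_0\}\cong N\times\{w\in\mathbb R^c:|w|^2<\varepsilon_0\},\qquad\text{under which }\rho=|w|^2.\tag{8}
$$

### 3.4. The varieties

The regular function $\rho:Y\to\mathbb C$ has finitely many critical values. Choose $0<\varepsilon<\varepsilon_0$ so that $\varepsilon$ and $\pm\varepsilon/2$ are regular values. Let $r\ge4$.

**The case $N\times S^k$.** Theorem 2.1 applies to $f=\varepsilon-\rho$. By (8), the real locus of $X$ is
$$N\times\{|u|^2+|w|^2=\varepsilon\}\cong N\times S^{c+r-1}.$$

**The case $N\times\mathbb R^k$.** On $Y\times\mathbb C_\tau$ take
$$f=\varepsilon\tau-(1+\tau^2)\rho,$$
and add $\partial_\tau$ to the list of fields. The equations $f=\partial_\tau f=0$ force $\tau=\pm1$ and $\rho=\pm\varepsilon/2$. At such points $df=-2\,d\rho\ne0$. So Theorem 2.1 applies.

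At a real point of $X$ we have $\rho\le\varepsilon\tau/(1+\tau^2)\le\varepsilon/2$, so (8) is available. Put $w'=\sqrt{1+\tau^2}\,w$. The real locus becomes
$$N\times\{|u|^2+|w'|^2=\varepsilon\tau\}\cong N\times\mathbb R^{c+r}.$$
Thus $k_0=c+4$ works in both cases.

**The case $S^n$.** Take $Y=Y'_{1,3}$, which has dimension $5$. Let $\rho=(z-z_0)^2$ in the ambient coordinates, where $z_0$ is a real point of $Y$. On $Y(\mathbb R)$ this function is proper, and its only zero is a nondegenerate minimum. For a small regular value $\varepsilon>0$, Theorem 2.1 applies to $f=\varepsilon-\rho$. The real locus is $S^{r+4}$, for any $r\ge4$.

The approximation statement in Theorem A follows from Theorem B(a), which is proved next. ∎

## 4. Proof of Theorem B

The alternating induction in §4.4 adapts the scheme of [KW, DW, DHKW]. The additional ingredients are approximation of generators with prescribed cohomology classes, and control of their potentials throughout the induction.

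### 4.1. Notation

Let $\mathfrak g$ be the Fréchet space of real elements of the Lie algebra in (a), (b) or (c). Let $\mathcal S\subset\mathfrak g$ be the real span of its complete elements. The formula $[V,W]=\lim_{t\to0}(\phi_t^*W-W)/t$, where $\phi_t$ is the flow of $V$, shows that $\overline{\mathcal S}$ is a Lie algebra. The density hypothesis and symmetrization then give $\overline{\mathcal S}=\mathfrak g$.

A *holomorphic isotopy* is an isotopy of $X$ generated by a path in $\mathfrak g$. Paths are continuous and defined on $[0,1]$. Convergence is always uniform in $t$. It is locally uniform for holomorphic objects, and in $C^\infty_{\rm loc}$ for objects on $M$.

Isotopies are composed pointwise in $t$. If $\phi,\psi$ have generators $v,w$, then $\phi\psi$ has generator $v+\phi_*w$, and $\phi^{-1}$ has generator $-\phi^*v$.

We treat all cases together by means of *potentials* and an operator $D$.

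- In (a), a potential is a vector field, $D$ is the identity, and $\langle v,w\rangle=[v,w]$.
- In (b) and (c), a potential is a $(p-1)$-form, $D\gamma$ is the field with $i_{D\gamma}\omega=d\gamma$, and $\langle v,w\rangle=i_vi_w\omega$. In these cases all fields and isotopies below preserve $\omega$.

Potentials on $M$ are smooth and real. Potentials on $\sigma$-invariant open subsets of $X$ are real holomorphic. In every case $D\langle v,w\rangle=[v,w]$. So for an isotopy $\psi$ of $M$ with generator $v$, and a path of fields $Z$,
$$
\psi_t^*Z_t=Z_t+DH_t,\qquad H_t=H(\psi,Z)_t:=\int_0^t\psi_s^*\langle v_s,Z_t\rangle\,ds.\tag{9}
$$

We use the Bartle–Graves–Michael theorem [Mi]: a continuous linear surjection of Fréchet spaces has a continuous, possibly nonlinear, right inverse sending $0$ to $0$. Consequently paths lift to paths, and sequences of paths tending to zero lift to sequences tending to zero.

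For $R\ge0$ put
$$U_R=X\cap\{z\in\mathbb C^q:|\operatorname{Re}z|+|\operatorname{Im}z|<R\}.$$
These sets are $\sigma$-invariant, relatively compact, Stein and Runge in $X$. Note that $U_0=\emptyset$.

### 4.2. Two approximation lemmas

**Lemma 4.1.** *Let $\Gamma$ and $\gamma$ be paths of potentials on $U_R$ and $M$ that agree on $U_R\cap M$. There are paths $G^\nu$ of potentials on $X$ with $G^\nu\to\Gamma$ on $U_R$ and $G^\nu\to\gamma$ on $M$.*

*Proof.* By piecewise linear interpolation in $t$, it suffices to treat a single pair $(\Gamma,\gamma)$.

Fix $R'<R''<R$. Choose $\chi\in C_c^\infty(U_R\cap M)$ equal to $1$ near $M\cap\{|z|\le R''\}$. By Oka–Weil and symmetrization, there is a global potential $G$ that is close to $\Gamma$ on $U_{R'}$ and makes $\chi(\gamma-G)$ small in any prescribed $C^k$ norm. It remains to approximate $(1-\chi)(\gamma-G)$, on a given compact subset of $M$, by global potentials that are small on $U_{R'}$.

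By Cartan's Theorem A, symmetrization and a partition of unity, this section equals a finite sum $\sum g_ie_i$ near that compact set. Here the $e_i$ are potentials on $X$, and the $g_i\in C_c^\infty(\mathbb R^q)$ are real and supported in $\{|s|>R''\}$. The real entire functions
$$
g_i^\nu(z)=(\nu/\pi)^{q/2}\int_{\mathbb R^q}g_i(s)e^{-\nu(z-s)^2}ds
$$
converge to $g_i$ in $C^\infty(\mathbb R^q)$. If $z=x+iy$ with $|x|+|y|\le R'$, and $|s|\ge R''$, then
$$\operatorname{Re}(z-s)^2=|x-s|^2-|y|^2\ge(R''-R')^2.$$
So $g_i^\nu\to0$ uniformly on $U_{R'}$, and $G+\sum g_i^\nu e_i$ is the required approximation. ∎

**Lemma 4.2.** *Let $W$ be a path in $\mathfrak g$ and let $R>0$. There are holomorphic isotopies with generators $V^\nu\to W$, and paths of potentials $\Gamma^\nu\to0$ on $U_R$, such that $W-V^\nu=D\Gamma^\nu$ on $U_R$.*

*Proof.* In (b) and (c), let $\pi(V)=[i_V\omega]\in H^p(U_R;\mathbb C)$. In (a), let $\pi=0$. Since $U_R$ lies in a compact submanifold with boundary of $X$, the space $\pi(\mathfrak g)$ is finite-dimensional. The map $\pi$ is continuous, so $\pi(\mathcal S)=\pi(\mathfrak g)$. Choose a linear right inverse $\lambda:\pi(\mathfrak g)\to\mathcal S$.

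Approximate $W$ by a piecewise linear path $S$ in $\mathcal S$, and replace $S$ by $S+\lambda\pi(W-S)$. This gives a path arbitrarily close to $W$ of the form
$$S_t=\sum_{l=1}^La_l(t)V_l,\qquad\text{with }\pi(S_t)=\pi(W_t).$$
The $V_l\in\mathfrak g$ are complete, with flows $\phi^l$, and the $a_l$ are continuous and real.

For $0\le i\le m$ let $\chi_i(t)=\max(0,1-|mt-i|)$. These functions sum to $1$ on $[0,1]$. Put
$$
b_{il}(t)=\int_0^t\chi_ia_l,\qquad F^i_t=\phi^1_{b_{i1}(t)}\circ\dots\circ\phi^L_{b_{iL}(t)},\qquad\Psi_t=F^m_t\circ\dots\circ F^0_t .
$$
The generator of $\Psi$ is
$$V_t=\sum_{i,l}\chi_i(t)a_l(t)\,(h_{il,t})_*V_l,$$
where $h_{il,t}$ is the composition of all factors to the left of the factor $(i,l)$.

If $\chi_i(t)\ne0$, then $F_t^{i'}=\mathrm{id}$ for $i'\ge i+2$. So $h_{il,t}$ is a composition of at most $2L$ of the flows $\phi^1,\dots,\phi^L$, each for a time $O(1/m)$. Therefore $V\to S$ as $m\to\infty$. Each $h_{il,t}$ is isotopic to the identity, so $\pi(V_t)=\pi(S_t)=\pi(W_t)$.

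We obtain $V^\nu\to W$ with $\pi(W-V^\nu)=0$. In (a), take $\Gamma^\nu=W-V^\nu$. In (b) and (c), the holomorphic de Rham theorem shows that $D$ maps the potentials on $U_R$ onto the real holomorphic fields $Z$ on $U_R$ for which $i_Z\omega$ is closed with zero periods. This is a closed subspace, so the lifting theorem gives $\Gamma^\nu\to0$. ∎

### 4.3. Splitting off a holomorphic factor

Call an isotopy $\psi$ of $M$ *$R$-null* if its generator can be written as
$$
v=W|_M-D\gamma,\qquad\text{with } W=D\Gamma\text{ on }U_R\ \text{ and }\ \gamma=\Gamma\text{ on }U_R\cap M.\tag{10}
$$
Here $W$ is a path in $\mathfrak g$, and $\gamma$ and $\Gamma$ are paths of potentials on $M$ and $U_R$.

An $R$-null isotopy is the identity on $U_R\cap M$. Its inverse is also $R$-null. Indeed, by (9) the inverse has generator
$$-W-D\big(H(\psi,W)-\psi^*\gamma\big),$$
and the potential in parentheses equals $-\Gamma$ on $U_R\cap M$.

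Write $\psi^\nu\Rightarrow\psi$ if $\psi^\nu\to\psi$ and $\psi^\nu_t=\psi_t$ outside a compact set independent of $\nu$ and $t$. This convergence is preserved by inversion, and by composition on either side with a fixed isotopy. It implies that, for any $\delta>0$ and all large $\nu$, we have $\|\psi^\nu_t-\psi_t\|_x<\delta\epsilon(x)$ for all $x$ and $t$.

**Lemma 4.3.** *Let $\psi$ be $R$-null and let $R'>R$. There are holomorphic isotopies $\Psi^\nu$ and $R'$-null isotopies $\psi^\nu$ such that*
$$(\Psi^\nu)^{\pm1}\to\mathrm{id}\ \text{ on }U_R,\qquad\Psi^\nu\psi^\nu\Rightarrow\psi .$$

*Proof.* Take $W,\gamma,\Gamma$ as in (10), and take $G^\nu$ from Lemma 4.1. Put $W^\nu=W-DG^\nu$ and $\gamma^\nu=\gamma-G^\nu$. Then
$$v=W^\nu|_M-D\gamma^\nu,\qquad W^\nu\to0\text{ on }U_R,\qquad\gamma^\nu\to0\text{ on }M.$$

Apply Lemma 4.2 to each $W^\nu$ and choose a diagonal sequence. We get holomorphic isotopies $\Psi^\nu$, with generators $V^\nu$, such that
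$$Z^\nu:=W^\nu-V^\nu\to0\text{ on }X,\qquad Z^\nu=D\Gamma^\nu\text{ on }U_{R'+1},\qquad\Gamma^\nu\to0.$$
Thus $V^\nu\to0$ on $U_R$ and $V^\nu\to v$ on $M$. Continuous dependence for ordinary differential equations gives $(\Psi^\nu)^{\pm1}\to\mathrm{id}$ on $U_R$ and $(\Psi^\nu)^{\pm1}\to\psi^{\pm1}$ on $M$.

By (9), on $M$ we have
$$
(\Psi^\nu)^*(v-V^\nu)=Z^\nu-D\beta^\nu,\qquad\beta^\nu:=(\Psi^\nu)^*\gamma^\nu-H(\Psi^\nu,Z^\nu)\to0 .
$$
Fix $\chi\in C_c^\infty(U_{R'+1}\cap M)$ equal to $1$ on $U_{R'}\cap M$, and put
$$e^\nu=(\Psi^\nu)_*D\big(\chi(\Gamma^\nu-\beta^\nu)\big).$$
These fields tend to zero and are supported in a fixed compact set. Hence $-\psi^*e^\nu$ generates an isotopy $\theta^\nu\Rightarrow\mathrm{id}$. The isotopy $\psi\theta^\nu$ has generator $v-e^\nu$, and $\psi\theta^\nu\Rightarrow\psi$.

Set $\psi^\nu=(\Psi^\nu)^{-1}\psi\theta^\nu$. Its generator is
$$
(\Psi^\nu)^*(v-e^\nu-V^\nu)=Z^\nu-D\big(\beta^\nu+\chi(\Gamma^\nu-\beta^\nu)\big).
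$$
The last potential equals $\Gamma^\nu$ on $U_{R'}\cap M$, so $\psi^\nu$ is $R'$-null. ∎

### 4.4. Sufficiency

We first check that the given isotopy $\varphi$ is $0$-null. In (a), take $W=0$ and $\gamma=-v$. In (c), take $W=0$ and lift the path $-v$ through $D$. This is possible because exact forms on $M$ form a closed subspace.

In (b), any class in $H^p(X;\mathbb R)$ is represented by a closed holomorphic form. Its symmetrization has the same class on $M$. Hence $(W,\gamma)\mapsto W|_M-D\gamma$ maps onto the space of $\omega$-preserving fields satisfying (F). That space is closed, because (F) says exactly that $i_v\omega$ has zero integral over every real cycle of $M$ that bounds in $X$. So the path $v$ lifts.

We now construct holomorphic isotopies $A^j,B^j$, radii $R_j$, $R_j$-null isotopies $\psi^j$, and compact sets $P_j,Q_j\subset X$, such that
$$
B^j_t(P_j)\cup(A^j_t)^{-1}(Q_j)\subset U_{R_j}\quad\text{for all }t.\tag{11}
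$$
Put $\Phi^j=A^jB^j$ and $\varphi^j=A^j\psi^jB^j$. We also require, for all $t$,
$$
\begin{gathered}
|\Phi_t^{j+1}-\Phi_t^j|<2^{-j}\text{ on }P_j,\qquad|(\Phi_t^{j+1})^{-1}-(\Phi_t^j)^{-1}|<2^{-j}\text{ on }Q_j,\\
\|\varphi_t^{j+1}-\varphi_t^j\|_x<2^{-j-2}\epsilon(x)\quad\text{for all }x\in M.
\end{gathered}\tag{12}
$$
Start with $A^0=B^0=\mathrm{id}$, $\psi^0=\varphi$, $R_0=0$ and $P_0=Q_0=\emptyset$.

*Even $j$.* Put $P_{j+1}=\overline{U_{j+1}}$ and $Q_{j+1}=Q_j$. Choose $R_{j+1}>R_j$ with $B^j_t(P_{j+1})\subset U_{R_{j+1}}$ for all $t$. Apply Lemma 4.3 to $\psi^j$ with $R'=R_{j+1}$. Let $(\Psi,\psi')$ be a term far out in the resulting sequence, and set
$$A^{j+1}=A^j\Psi,\qquad\psi^{j+1}=\psi',\qquad B^{j+1}=B^j.$$

*Odd $j$.* Put $Q_{j+1}=\overline{U_{j+1}}$ and $P_{j+1}=P_j$. Choose $R_{j+1}>R_j$ with $(A^j_t)^{-1}(Q_{j+1})\subset U_{R_{j+1}}$ for all $t$. Apply Lemma 4.3 to $(\psi^j)^{-1}$, and set
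$$A^{j+1}=A^j,\qquad\psi^{j+1}=(\psi')^{-1},\qquad B^{j+1}=\Psi^{-1}B^j.$$

In both cases $\Phi^{j+1}=A^j\Psi^{\pm1}B^j$. The union over $t$ of the sets in (11) is a compact subset of $U_{R_j}$, and on it $\Psi^{\pm1}$ is as close to the identity as we wish. This gives (11) for $j+1$ and the first line of (12). The second line follows from the convergence $\Rightarrow$ in Lemma 4.3.

Both $P_j$ and $Q_j$ exhaust $X$. By (12), the $\Phi^j_t$ and their inverses converge locally uniformly, and uniformly in $t$. The limit $\Phi_t$ is therefore a continuous path of real automorphisms with $\Phi_0=\mathrm{id}$. In (b) and (c) it preserves $\omega$.

By (11), $\varphi^j=\Phi^j$ on $P_j\cap M$. The Cauchy estimates give $\varphi^j\to\Phi$ in $C^\infty_{\rm loc}(M)$. Summing the second line of (12) yields $\|\Phi_t-\varphi_t\|_x\le\epsilon(x)/2$.

### 4.5. Necessity of (F)

Let $c$ be a smooth real $p$-cycle in $M$ with $c=\partial C$ in $X$, and fix $t$. The integral of $\omega$ over the cylinder traced by $\varphi_s(c)$, $0\le s\le t$, is
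$$I(t)=\int_0^t\!\!\int_c i_{v_s}\omega\,ds .$$

Let $\Phi$ be an $\omega$-preserving approximation of $\varphi$. Replace the homotopy $(\Phi_s)_{0\le s\le t}$ by a nearby smooth homotopy with the same ends. By Stokes' theorem, the integral of $\omega$ over the cylinder it traces from $c$ is
$$\pm\Big(\int_C\Phi_t^*\omega-\int_C\omega\Big)=0 .$$

Join the two cylinders by short geodesics and apply Stokes' theorem again. Up to sign, $I(t)$ equals the integral of $\omega$ over the geodesic cylinder between $\varphi_t(c)$ and $\Phi_t(c)$. This integral tends to zero as $\Phi_t\to\varphi_t$ in $C^1$ near $c$. So $I\equiv0$, and differentiating in $t$ gives (F). ∎

### 4.6. The obstruction occurs

It occurs even for a single diffeomorphism. Let
$$X=\{x^2+y^2-z^2=1\},\qquad\omega=dx\wedge dy/z,$$
with the usual conjugation. The real locus $M$ is a cylinder, with area form $dz\wedge d\theta$.

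The manifold $X$ deformation retracts onto the sphere $\{x,y\in\mathbb R,\ z\in i\mathbb R\}$. So $H^1(X)=0$, and every $\omega$-preserving field is Hamiltonian. The Hamiltonian field of a real linear form is linear, so all powers of such forms have complete Hamiltonian fields. These powers span the polynomials. Thus the density hypothesis of (b) holds; compare [DW].

On the sphere above, $\omega$ is purely imaginary. Hence $\operatorname{Re}\omega=d\lambda$ on $X$. For every $\omega$-preserving automorphism $\Phi$, the form $\Phi^*\lambda-\lambda$ is closed, hence exact. So $\int_{\Phi(c)}\lambda=\int_c\lambda$ for the circle $c=M\cap\{z=0\}$.

The area-preserving translation $(\theta,z)\mapsto(\theta,z+s)$ changes this integral by $\pm2\pi s$. For $s\neq0$ it is therefore not even a $C^1_{\rm loc}$ limit of $\omega$-preserving automorphisms of $X$. So the hypothesis $H^{n-1}(M)=0$ in [DHKW, Theorem 3.7] cannot simply be deleted.
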